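\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\usepackage[margin=1in]{geometry}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\title{\bf Exact Smooth Instantons in AdS$_4$/CFT$_3$ from\\ Four-Form Flux Threading CP$^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in closed form a smooth, fully backreacted, $SU(4)\times U(1)$-invariant instanton of eleven-dimensional supergravity over the skew-whiffed $AdS_4\times S^7/Z_k$ background, for every $k>4$. It is a bubble of nothing in which the Hopf circle shrinks. It needs no brane source, because four-form flux through $CP^3$ absorbs the membrane charge by means of the Chern--Simons term. It also needs no deformation of the boundary theory. Its action is $k/\sqrt{k^2-16}-1$ times the sphere free energy. We also give explicit smooth initial data whose energy is unbounded below. Fermions exist on these geometries when $k$ is even and the spin structure is antiperiodic along the Hopf circle, so those perturbatively stable vacua are nonperturbatively unstable. The construction works over every positive K\"ahler--Einstein threefold, and covers infinitely many vacua whose spin structure is unique.
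\end{abstract}

\section{Introduction}
Instantons give direct access to nonperturbative physics in gauge/gravity duality. In the model of Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{ABJM}, a natural place to look for them is the skew-whiffed background. This is $AdS_4\times S^7/Z_k$ with the sign of the four-form reversed, and it describes antimembranes. It is perturbatively stable \cite{DNP} and has no supersymmetry for $k>2$. Such vacua are conjectured to decay \cite{OV}, and the spinorial stability arguments tried in \cite{GMT} fail for them.

Naghdi \cite{N13} proposed an $SU(4)\times U(1)$-singlet pseudoscalar instanton of this background, localized in Euclidean $AdS_4$ and attributed to D4-branes wrapping part of $CP^3$. That solution neglects backreaction, is singular at a boundary point, and has a cutoff-dependent action. Its proposed lift to eleven dimensions fails one of the form equations, and its effect on stability was left open. Conformally coupled instantons, some with backreaction, are given in \cite{dHPP,IN,N17,N20}. They obey mixed boundary conditions, and so belong to theories deformed by a multitrace interaction.

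For the undeformed theory, the expected decay is through Witten's bubble of nothing \cite{W82}. Horowitz, Orgera and Polchinski \cite{HOP} studied it for $AdS_5\times S^5/Z_k$. Their symmetric bounce is numerical and singular: the internal space becomes a boundary, so its flux must end on smeared branes. Their source-free localized bounce is known approximately at large $k$. These ideas were carried over to orbifolds of $S^7$ in \cite{Narayan,Murugan}. The bubble of $AdS_4\times S^6$ in \cite{BCDP} also has a smeared source, while the smooth bubble of $AdS_5\times CP^3$ in \cite{OS} is numerical.

In this paper we find a bounce that is both regular and explicit. Let $\eta$ be the Hopf one-form, $J$ the K\"ahler form of $CP^3$ and $R$ the radius of $S^7$. The solution is
\begin{equation}\label{main}
\begin{split}
\frac{ds^2}{R^2}&=\frac{dr^2}{(1+4r^2)(1-r_*^4/r^4)}+r^2d\Omega_3^2+\Big(1-\frac{r_*^4}{r^4}\Big)\eta^2+ds^2_{CP^3},\\
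\frac{G}{R^3}&=-\frac{6i\,r^3}{\sqrt{1+4r^2}}\,dr\wedge \vol_{S^3}+d\Big(\frac{r_*^2}{r^2}\,\eta\wedge J\Big),\qquad r_*^2=\frac{4}{k^2-16}.
\end{split}
\end{equation}
With $N$ units of flux, its action relative to the vacuum is
\begin{equation}\label{mainB}
B=\frac{\pi\sqrt{2k}}{3}\,N^{3/2}\Big(\frac{k}{\sqrt{k^2-16}}-1\Big).
\end{equation}
To our knowledge, this is the first smooth closed-form bubble of nothing of an AdS flux vacuum of ten- or eleven-dimensional supergravity that leaves the conformal boundary unchanged.

Two ingredients come from earlier work. Removing a membrane source through the Chern--Simons term is the transgression mechanism of \cite{CLP}, and the flat limit $k\to4$ of \eqref{main} is the near-horizon part of a resolved membrane of \cite{CGLP}. The ansatz lies in the consistent truncations of \cite{GKVW,GSW}, although we verify the eleven-dimensional equations directly.

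The paper is organized as follows. Section 2 fixes the background and the boundary conditions. Section 3 gives the solution and treats its regularity, charges, action and uniqueness. Section 4 gives the boundary one-point function and the states of negative energy. Section 5 summarizes the results and states their limits.

\section{A Brief of the Background}
\subsection{The Gravity Side}
The bosonic equations of eleven-dimensional supergravity are
\begin{equation}\label{eom}
R_{MN}=\tfrac12\,\iota_MG\cdot\iota_NG-\tfrac16\,g_{MN}|G|^2,\qquad dG=0,\qquad d{*G}+\tfrac12G\wedge G=0.
\end{equation}
Here $|G|^2=G_{MNPQ}G^{MNPQ}/4!$, $G\wedge *G=|G|^2\vol_{11}$ and $16\pi G_{11}=(2\pi)^8\ell_p^9$. From now on the metric is measured in units of $R^2$ and $G$ in units of $R^3$.

Let $K$ be a compact K\"ahler--Einstein threefold with $\mathrm{Ric}=8g_K$ and K\"ahler form $J$. Write $c_1(K)=IH$, with $H$ primitive and $I>0$ the Fano index. Then $[J]=\pi IH/4$. Let $X_k$ be the circle bundle over $K$ with Euler class $-kH$. It carries the Einstein metric $ds_K^2+\eta^2$, where
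\begin{equation}
\eta=d\psi+\sigma,\qquad d\eta=2J,\qquad \psi\sim\psi+\frac{2\pi}{\kappa},\qquad \kappa=\frac{4k}{I}.
\end{equation}
For $K=CP^3$ we have $I=4$, $X_k=S^7/Z_k$ and $\kappa=k$.

The Freund--Rubin vacua are
\begin{equation}\label{vac}
ds^2=\frac{dr^2}{W}+r^2ds_\Sigma^2+ds_K^2+\eta^2,\qquad G=6\epsilon\,\vol_4,\qquad W=1+4r^2,
\end{equation}
with orientation $\vol_4\wedge\eta\wedge J^3/6$ and AdS radius $L=R/2$. The slice $\Sigma$ is the unit $dS_3$. The Euclidean section is obtained by $\Sigma\to S^3$ and $\vol_\Sigma\to i\,\vol_{S^3}$. The sign $\epsilon=+1$ is the ABJM orientation, and $\epsilon=-1$ is the skew-whiffed one \cite{GSW}.

With $G_4=G_{11}/(R^7\vol X_k)$, the membrane charge and the sphere free energy are
\begin{equation}\label{NF}
N=\frac{6R^6\,\vol X_k}{(2\pi\ell_p)^6},\qquad
\mathcal F=\frac{\pi L^2}{2G_4}=\sqrt{\frac{2\pi^6}{27\,\vol X_k}}\;N^{3/2}.
\end{equation}
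For $S^7/Z_k$ this gives $\mathcal F=\pi\sqrt{2k}\,N^{3/2}/3$. We work at fixed $k$ and large $N$, where supergravity is reliable.

\subsection{The Singlet Spectrum and the Boundary Conditions}
The $SU(4)\times U(1)$-singlet scalars are known \cite{GKVW,GSW}. Two metric modes have dimensions $\Delta=4$ and $6$. One axion is eaten by a massive vector. The remaining field is a pseudoscalar $h$, with three-form potential $h\,\eta\wedge J$. It has $m^2L^2=10$ for $\epsilon=+1$ and $m^2L^2=-2$ for $\epsilon=-1$.

The light singlet of the skew-whiffed vacuum is therefore conformally coupled, and not massless as taken in \cite{N13}. The five-form $\omega\wedge J^2$ used there, with $d\omega\propto J$, exists only locally. It cannot be a singlet, since the isotropy group of $CP^3$ contains an element acting as $-1$ on the tangent space. We use the global form $\eta$ instead.

Near the Poincar\'e boundary $u=0$ one has $h=\alpha u+\beta u^2+\dots$. We impose the standard condition $\alpha=0$, for which the dual operator $\mathcal O_2$ has dimension two \cite{KW}. All other sources also vanish.

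\section{New Instanton Solution in the Bulk}
\subsection{The Ansatz in Eleven Dimensions and Its Equations}
We take
\begin{equation}\label{ansatz}
\begin{split}
ds^2&=dy^2+a^2ds_\Sigma^2+b^2ds_K^2+c^2\eta^2,\\
G&=f\,\vol_4+dh\wedge\eta\wedge J+2h\,J^2,\qquad \vol_4=a^3dy\wedge\vol_\Sigma ,
\end{split}
\end{equation}
where $a,b,c,f,h$ are real functions of $y$. A prime denotes $d/dy$. The form $G$ is closed, and
\begin{equation}
*G=-\frac{fb^6c}{6}\,\eta\wedge J^3-\frac{a^3b^2h'}{2c}\,\vol_\Sigma\wedge J^2+\frac{4hc}{b^2}\,\vol_4\wedge\eta\wedge J .
\end{equation}
The last equation in \eqref{eom} has two components, along $dy\wedge\eta\wedge J^3$ and $\vol_4\wedge J^2$. We integrate the first and fix the constant by \eqref{vac}. They become
\begin{align}
fb^6c&=6(\epsilon+h^2),\label{gauss}\\
\big(a^3b^2h'/c\big)'&=a^3h\,\big(16c/b^2+4f\big).\label{heq}
\end{align}

Gauss's law \eqref{gauss} shows what is needed. Suppose the circle closes smoothly, so that $c\to0$ with $b$ and $f$ finite. Then $h^2=-\epsilon$ at that point. This is impossible if $h\equiv0$, which is the obstruction met in \cite{HOP}. It is also impossible in the ABJM orientation. For $\epsilon=-1$ it only requires $h=\pm1$, and we take $\epsilon=-1$ from now on.

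For the Einstein equations, define
\begin{equation}
E=f^2,\qquad P=\frac{3h'^2}{b^4c^2},\qquad Q=\frac{48h^2}{b^8},\qquad
\Box\phi=\frac{(a^3b^6c\,\phi')'}{a^3b^6c}.
\end{equation}
Then $|G|^2=-E+P+Q$. In an orthonormal frame the mixed tensor $\iota^MG\cdot\iota_NG$ is diagonal. Its entries along $y$, $\Sigma$, $K$ and $\eta$ are $P-E$, $-E$, $(P+2Q)/3$ and $P$.

The Ricci tensor is also diagonal. Its entries along $\Sigma$, $K$ and $\eta$ are
\[
\frac{2}{a^2}-\Box\ln a,\qquad \frac{8}{b^2}-\frac{2c^2}{b^4}-\Box\ln b,\qquad \frac{6c^2}{b^4}-\Box\ln c .
\]
The corresponding Einstein equations are
\begin{align}
\Box\ln a&=\frac{2}{a^2}+\frac E3+\frac{P+Q}{6},\label{aeq}\\
\Box\ln b&=\frac{8}{b^2}-\frac{2c^2}{b^4}-\frac{E+Q}{6},\label{beq}\\
\Box\ln c&=\frac{6c^2}{b^4}-\frac E6-\frac P3+\frac Q6 .\label{ceq}
\end{align}
The remaining one is the radial constraint,
\begin{equation}\label{con}
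\Big(\frac{3a'}{a}+\frac{6b'}{b}+\frac{c'}{c}\Big)^2-\frac{3a'^2}{a^2}-\frac{6b'^2}{b^2}-\frac{c'^2}{c^2}
=\frac6{a^2}+\frac{48}{b^2}-\frac{6c^2}{b^4}+\frac{P-Q-E}{2}.
\end{equation}
These ordinary differential equations are the same in both signatures.

\subsection{The Solution and Its Regularity}
\emph{For every $r_0>0$, equations \eqref{gauss}, \eqref{heq} and \eqref{aeq}--\eqref{con} are solved on $r>r_0$ by}
\begin{equation}\label{sol}
\begin{gathered}
h=\frac{r_0^2}{r^2},\qquad F=1-h^2,\qquad dy=\frac{dr}{\sqrt{FW}},\\
a=r,\qquad b=1,\qquad c=\sqrt F,\qquad f=-6\sqrt F .
\end{gathered}
\end{equation}

To check this, note that $\partial_rF=4h^2/r$ and $\partial_r\sqrt W=4r/\sqrt W$. Therefore
\begin{equation}
\begin{gathered}
a'=\sqrt{FW},\qquad c'=\frac{2h^2\sqrt W}{r},\qquad h'=-\frac{2h\sqrt{FW}}{r},\\
E=36F,\qquad P=\frac{12h^2W}{r^2},\qquad Q=48h^2,\qquad
\Box\phi=\frac{\sqrt W}{r^3}\,\partial_r\big(r^3F\sqrt W\,\partial_r\phi\big).
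\end{gathered}
\end{equation}
The six equations now follow one by one.
\begin{itemize}
\item Equation \eqref{gauss} reads $-6F=6(h^2-1)$.
\item In \eqref{heq} we have $a^3h'/c=-2r_0^2\sqrt W$, so the left side is $-8r^3h\sqrt F$. The right side is $r^3h\,(16-24)\sqrt F$.
\item In \eqref{aeq} the left side is $2W(1+h^2)/r^2+4F$. The right side is $2/r^2+12F+2h^2W/r^2+8h^2$. Both equal $2/r^2+12-4h^2+2h^2W/r^2$.
\item Equation \eqref{beq} reads $0=8-2F-6F-8h^2$.
\item In \eqref{ceq} the left side is $r^{-3}\sqrt W\,\partial_r(2r^2h^2\sqrt W)=8h^2-4h^2W/r^2$. The right side is $6F-6F-4h^2W/r^2+8h^2$.
\item In \eqref{con} the left side is $6FW/r^2+12h^2W/r^2$. The right side is $6/r^2+24+6h^2W/r^2$. Both equal $6W(1+h^2)/r^2$.
\end{itemize}

\emph{The solution extends smoothly over $r=r_0$ if and only if}
\begin{equation}\label{rstar}
\kappa>4\qquad\text{and}\qquad r_0^2=r_*^2\equiv\frac{4}{\kappa^2-16}.
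\end{equation}

To see this, use $s=\sqrt F\in[0,1)$ as the radial coordinate. Then $h=\sqrt{1-s^2}$ and $r=r_0(1-s^2)^{-1/4}$ are smooth functions of $s^2$, and
\begin{equation}
dy^2+c^2\eta^2=\frac{r^2}{4h^4W}\,ds^2+s^2\eta^2 .
\end{equation}
The angle $\kappa\psi$ has period $2\pi$. The locus $s=0$ is therefore free of a conical singularity exactly when
\begin{equation}\label{smooth}
\kappa\, r_0=2\sqrt{W(r_0)},
\end{equation}
which is \eqref{rstar}. In that case the expression above equals $\kappa^{-2}ds^2+s^2\eta^2$ plus a smooth multiple of $(s\,ds)^2$. This is a smooth metric on the disc bundle $Y\to K$ with boundary $X_k$.

The forms $s\,ds$ and $s\,ds\wedge\eta$ are smooth on $Y$. Hence so are the three terms of
\begin{equation}
G=-\frac{6r^3}{\sqrt W}\,dr\wedge\vol_\Sigma-\frac{s\,ds}{h}\wedge\eta\wedge J+2hJ^2 .
\end{equation}
The field equations hold at $s=0$ by continuity. The Euclidean solution is thus a complete smooth geometry on $S^3\times Y$, with a bolt $S^3\times K$. For $K=CP^3$ it is \eqref{main}.

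At large $r$ the metric differs from \eqref{vac} at relative order $r^{-4}$, and $h$ is of order $r^{-2}$. A source for $\mathcal O_2$ would appear at order $r^{-1}$, and sources for the metric modes would not decay at all. So the boundary conditions of Section 2.2 hold.

\subsection{Spin Structures and Charges}
M-theory requires fermions on $Y$. Since $Y$ retracts onto $K$ and has normal Euler class $-kH$ there,
\begin{equation}
w_2(Y)=(I+k)H \pmod 2 .
\end{equation}
As $H$ is primitive, $Y$ is spin exactly when $k\equiv I$ mod 2. Together with \eqref{rstar}, the admissible levels are
\begin{equation}\label{levels}
k=I+2,\ I+4,\ I+6,\ \dots
\end{equation}
The homogeneous examples include the following.
\begin{center}
\begin{tabular}{llcll}
$X_k$&$K$&$I$&admissible $k$&spin structure on $X_k$\\ \hline
$S^7/Z_k$&$CP^3$&4&$6,8,10,\dots$&antiperiodic\\
$V_{5,2}/Z_k$&quadric&3&$5,7,9,\dots$&unique\\
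$Q^{1,1,1}/Z_k$&$(CP^1)^3$&2&$4,6,8,\dots$&antiperiodic\\
$M^{1,1,1}/Z_k$&$CP^1\times CP^2$&1&$3,5,7,\dots$&unique
\end{tabular}
\end{center}
The last column follows from $\pi_1(X_k)=Z_k$. For odd $k$ there is only one spin structure. For even $k$ and $I$ there are two. One is pulled back from $K$; it is periodic along the fibre and is used in the type IIA reduction. The one induced by $Y$ is the other, because the fibre bounds a disc.

All these vacua are perturbatively stable. Their bosonic spectra are subsets of those of the skew-whiffed vacua on $X_1$, which obey the stability bound \cite{DNP}.

Next consider flux quantization. At the bolt the magnetic field is $2J^2$. Restoring units,
\begin{equation}
\frac{[G]}{(2\pi\ell_p)^3}=M\,H^2,\qquad M=\frac{I^2R^3}{64\pi\ell_p^3}.
\end{equation}
Witten's condition \cite{W96} is that this class minus $p_1/4$ be integral, and $p_1/2$ reduces mod 2 to $w_4$. On a closed oriented six-manifold $w_4=w_2^2$. Hence $w_4(Y)=I(I+k)H^2=0$ for the levels \eqref{levels}, and every positive integer $M$ is allowed.

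Comparing with \eqref{NF}, and using $\vol X_k=(2\pi/\kappa)\int_KJ^3/6$, we find
\begin{equation}\label{NM}
N=\frac{M^2}{2k}\int_KH^3 .
\end{equation}
This holds up to the usual curvature shift, which is of order $N^0$. The whole membrane charge is therefore carried by $\frac12G\wedge G$. For $CP^3$, $M$ is the flux through $CP^2$, which is the flux sourced by D4-branes on $S^3\times CP^1$. In this sense wrapped D4-branes are present, but they are dissolved in the geometry.

Equation \eqref{NM} selects an infinite sequence of values of $N$. Other values can be treated in the probe approximation. Take the largest $M$, in the torsion class fixed at infinity, for which \eqref{NM} does not exceed $N$. The remaining $O(N^{1/2})$ units of charge are carried by membranes wrapping $S^3$ at points of the bolt. They are stationary, because the bolt is the fixed locus of an isometry. Their action is $O(N)$, which is small compared with the $O(N^{3/2})$ action found next.

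\subsection{The Action}
We compute the Euclidean action at fixed membrane charge. Write the electric field as $A'\,dy\wedge\vol_{S^3}$. In units of $2\pi^2R^9\vol X_k/(16\pi G_{11})=\mathcal F$, its kinetic term is $\frac12\int b^6c\,A'^2/a^3\,dy$. The Chern--Simons term is $6i\int A\,d(h^2)$, and the boundary term that fixes the charge is $6iA(\infty)$.

Since $h^2=1$ at the bolt, the last two terms combine into $6i\int A'(1-h^2)\,dy$. The same expression holds in the vacuum, where $h=0$ and $A$ vanishes at the centre. Extremizing over $A'$ gives $A'=ifa^3$ with $f$ as in \eqref{gauss}, and leaves
\begin{equation}\label{S}
\frac{S}{\mathcal F}=-\int dy\;a^3b^6c\,\Big[\mathcal R-\frac{E+P+Q}{2}\Big]-2\,(a^3b^6c)'\Big|_{r=r_c}.
\end{equation}
Here $\mathcal R$ is the scalar curvature, and the last term is the Gibbons--Hawking term at a cutoff $r_c$.

The trace of \eqref{eom} gives $\mathcal R=(P+Q-E)/6$. By \eqref{aeq}, the bracket in \eqref{S} then equals $4/a^2-2\,\Box\ln a$. On the solution \eqref{sol} the three contributions are
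\begin{equation}
\begin{gathered}
\int4ac\,dy=\sqrt{W(r_c)}-\sqrt{W(r_0)},\qquad
-2a^2a'c\,\Big|_{r_c}=-2r^2F\sqrt W\,\Big|_{r_c},\\
2(a^3c)'\Big|_{r_c}=r^2\sqrt W\,(6F+4h^2)\Big|_{r_c}.
\end{gathered}
\end{equation}
Their sum gives
\begin{equation}\label{Sval}
S=\mathcal F\,\big[\sqrt{W(r_0)}-W(r_c)^{3/2}\big].
\end{equation}

The vacuum is the case $r_0=0$. At the cutoff, the two solutions have the same $a$ and $b$. They differ by $O(r_c^{-4})$ in $c$ and by $O(r_c^{-2})$ in $h$. The conjugate momenta are $O(r_c^3)$ and $O(r_c)$, so the mismatch affects the action only at order $1/r_c$. Subtracting the vacuum and using \eqref{smooth},
\begin{equation}\label{B}
B=\mathcal F\Big(\frac{\kappa}{\sqrt{\kappa^2-16}}-1\Big)=\mathcal F\Big(\frac{k}{\sqrt{k^2-I^2}}-1\Big).
\end{equation}
This is finite and positive, and for $CP^3$ it is \eqref{mainB}. For example, $B=(3/\sqrt5-1)\mathcal F$ on $S^7/Z_6$.

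There is an independent check. For general $r_0$ the bolt has cone angle $2\pi\kappa_0/\kappa$, where $\kappa_0=2\sqrt{W(r_0)}/r_0$. Its delta-function curvature adds $-2\mathcal F(\kappa-\kappa_0)r_0^3$ to \eqref{Sval}. Then
\begin{equation}\label{off}
\begin{split}
B(r_0)&=\mathcal F\big[(1+4r_0^2)^{3/2}-1-2\kappa r_0^3\big],\\
\frac{dB}{dr_0}&=6\mathcal F r_0\big(2\sqrt{W(r_0)}-\kappa r_0\big).
\end{split}
\end{equation}
The stationary point is exactly the smooth solution. It is a maximum, with second derivative $6\mathcal Fr_*(16/\kappa-\kappa)<0$, as expected of a bounce.

\subsection{On Uniqueness and the Earlier Solutions}
The conditions $b=1$ and $c^2=1-h^2$ define a one-scalar consistent truncation of \cite{GSW}. In four dimensions it is the conformally coupled model of \cite{dHPP}. \emph{Within this sector, the only $O(4)$-invariant solutions with $\alpha=0$ are the vacuum and \eqref{sol}, up to $h\to-h$.} In particular, the sector contains no smooth bubble for $\kappa\le4$.

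To prove this, set $c=\cos2\varphi$, $h=\sin2\varphi$, $p=2a\cos\varphi$ and $q=2a\sin\varphi$. After an integration by parts, the Lagrangian of \eqref{S} is proportional to
\[
6aa'^2c+6a^2a'c'-\frac{3a^3h'^2}{2c}+6ac+24a^3c .
\]
In terms of a coordinate $\tau$ with $dy=-a\,d\tau$, the action density becomes
\[
\tfrac32\big(\dot p^2-\dot q^2+p^2-q^2+p^4-q^4\big).
\]
So $p$ and $q$ both obey $\ddot x=x+2x^3$. The constraint equates their first integrals:
\begin{equation}\label{osc}
\dot p^2-p^2-p^4=\dot q^2-q^2-q^4=\nu .
\end{equation}

Put the conformal boundary at $\tau=0$, where $p\simeq1/\tau$. Because $h\to0$ there, $q$ has no pole, and $h\simeq q(0)/a$. Thus $\alpha=0$ means $q(0)=0$, and then $\nu=\dot q(0)^2\geq0$. If $\nu=0$, then $q\equiv0$ and we have the vacuum.

If $\nu>0$, the function $\sqrt\nu/p$ also satisfies \eqref{osc}. It has the same initial data as $\pm q$, so $q=\pm\sqrt\nu/p$. Hence $a^2h=pq/2$ is a constant, which we call $\pm r_0^2$. Equation \eqref{osc} now gives $(\dot p/p)^2=1+4a^2$. Differentiating $4a^2=p^2+\nu/p^2$ gives $\dot a=ac\,\dot p/p$. Therefore $a'^2=c^2(1+4a^2)$, which is \eqref{sol}.

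The $O(4)$-invariant instantons of \cite{dHPP} are the solutions with $\nu=0$ and $q(0)\neq0$. This explains why they need a deformed boundary condition. The new solution runs to $h=1$, which looks singular in four dimensions but is a regular bolt in eleven.

Finally, let $\kappa\to4$ and put $r=r_*\varrho^2$. The sphere flattens, and the metric becomes
\[
\varrho^4d\vec x^{\,2}+\varrho^{-2}\big[d\varrho^2/F+\varrho^2(F\eta^2+ds_K^2)\big],\qquad F=1-\varrho^{-8}.
\]
For $K=CP^3$ this is the near-horizon part of the nonsupersymmetric membrane on the Calabi line bundle in Section 6.4 of \cite{CGLP}. The radial functions in \eqref{sol} also resemble those of the Eguchi--Hanson solitons \cite{CM}, although there the shrinking circle lies in the AdS boundary.

\section{Dual Boundary Picture and the Decay}
\subsection{Matching Bulk to Boundary}
Write $2r=\sinh\chi$, so that $\chi$ is the distance from the centre of the unit hyperbolic space. We may place that centre at $(u,\vec x)=(\rho,\vec x_0)$ in Poincar\'e coordinates. Then $\cosh\chi=(u^2+\rho^2+|\vec x-\vec x_0|^2)/(2\rho u)$. Expanding $h=4r_*^2/\sinh^2\chi$ at $u=0$ gives
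\begin{equation}
\alpha=0,\qquad \beta=\frac{64}{\kappa^2-16}\,\frac{\rho^2}{(\rho^2+|\vec x-\vec x_0|^2)^2}.
\end{equation}
The kinetic term of $h$ is $\frac32(\partial h)^2/(16\pi G_4)$. The standard dictionary \cite{KW} then gives $\langle\mathcal O_2\rangle=3L^2\beta/(16\pi G_4)$, up to the sign convention for the operator. Thus
\begin{equation}
\langle\mathcal O_2(\vec x)\rangle=\frac{24\,\mathcal F}{\pi^2(\kappa^2-16)}\,\frac{\rho^2}{(\rho^2+|\vec x-\vec x_0|^2)^2}.
\end{equation}
The boundary image is a regular singlet lump of Fubini type, with no source.

The position $\vec x_0$ and size $\rho$ parametrize $SO(4,1)/SO(4)$. The semiclassical rate therefore has the form $e^{-B}\int d^3x_0\,d\rho/\rho^4$. It diverges at small $\rho$, as in \cite{HOP}, so a long-lived boundary theory requires an ultraviolet cutoff.

\subsection{States of Negative Energy}
With $\Sigma=dS_3$, the solution \eqref{sol} is real and smooth, and describes the expanding bubble after nucleation. We now prove the energetic instability without using a Euclidean path integral. The strategy is the one applied by Brill and Horowitz to the Kaluza--Klein vacuum \cite{BH}.

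\emph{For $\kappa>4$, there are smooth source-free initial data on $S^2\times Y$ that have the charge and boundary conditions of the vacuum and arbitrarily negative energy.}

Keep $h=r_0^2/r^2$ and $F=1-h^2$, with $r_0>0$ arbitrary. Take zero extrinsic curvature and
\begin{equation}
\begin{gathered}
ds_{10}^2=\frac{dr^2}{FV}+r^2d\Omega_2^2+F\eta^2+ds_K^2,\\
G\big|=d(h\,\eta\wedge J),\qquad *G\big|=F\,\eta\wedge J^3 .
\end{gathered}
\end{equation}
The bar denotes pullback to the slice, and $V(r)$ is to be determined.

The magnetic field is closed. Gauss's law holds because $d(F+h^2)=0$. The electric field has three legs along $(r,S^2)$ and the magnetic field has at most one, so the momentum density vanishes. Only the Hamiltonian constraint remains. It reads $\mathcal R_{10}=(E+P+Q)/2$, with $E=36F$, $P=12h^2V/r^2$ and $Q=48h^2$.

With $a=r$, $c=\sqrt F$ and a prime now denoting $\sqrt{FV}\,\partial_r$, the scalar curvature is
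\begin{equation}
\begin{split}
\mathcal R_{10}&=\frac2{a^2}+48-6c^2-\frac{4a''}{a}-\frac{2c''}{c}-\frac{2a'^2}{a^2}-\frac{4a'c'}{ac}\\
&=\frac2{r^2}+48-6F-\frac{2\,\partial_rV}{r}-\frac{(2-6h^2)V}{r^2}.
\end{split}
\end{equation}
All dependence on $h$ cancels in the constraint, which becomes $\partial_r(rV)=1+12r^2$. Hence
\begin{equation}
V=1+4r^2-\frac{\mu}{r}.
\end{equation}
As in Section 3.2, the data are smooth at the bolt exactly when $V(r_0)=\kappa^2r_0^2/4$. This fixes $\mu$. Since $rV$ is increasing, $V$ stays positive for all $r\ge r_0$.

At infinity the four-dimensional metric is that of Schwarzschild--AdS up to relative order $r^{-4}$, and the scalars decay too fast to contribute to the mass. The energy above the vacuum is therefore
\begin{equation}\label{energy}
\mathcal E=\frac{R\mu}{2G_4}=\frac{R\,r_0}{2G_4}\Big(1-\frac{\kappa^2-16}{4}\,r_0^2\Big).
\end{equation}
For $\kappa>4$ this tends to $-\infty$ as $r_0\to\infty$, which proves the claim.

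Small bubbles cost positive energy. The energy returns to zero at $r_0=r_*$, where $V=W$ and the data are exactly the equator of the instanton. The instanton thus connects the vacuum to a state of equal energy on the far side of a barrier.

\section{Summary and Further Comments}
We have replaced the probe singlet instanton of \cite{N13} by an exact solution of eleven-dimensional supergravity with the same internal symmetry. It is smooth, needs neither brane sources nor a boundary deformation, and has the finite action \eqref{B}. For every K\"ahler--Einstein base and every level in \eqref{levels}, it gives a decay channel of the skew-whiffed vacuum with the spin structure induced by $Y$. The energy of that vacuum is unbounded below, by \eqref{energy}. This supports the conjecture of \cite{OV} for infinitely many perturbatively stable vacua at the level of classical supergravity, with no appeal to the $1/N$ effects considered in \cite{BR}.

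The first comment concerns the spin structure. On $S^7/Z_k$ the bosonic solution exists for every $k\ge5$. It admits fermions only for even $k$ with the antiperiodic spin structure. We make no instability claim for the periodic one, which is the type IIA vacuum on $AdS_4\times CP^3$. For $V_{5,2}/Z_k$ and $M^{1,1,1}/Z_k$ at the odd levels in the table, there is no such choice to make.

The second comment concerns the charge. The source-free solution is exact for the values \eqref{NM} of $N$. The extension to other values in Section 3.3 is a probe argument.

The third comment concerns the rate. Equation \eqref{off} exhibits one direction in which the action decreases, but we have not computed the fluctuation spectrum. We also do not claim that $B$ is the least bounce action. At large $k$, the estimate of \cite{HOP} suggests that a bubble localized on $CP^3$ has an action smaller by a factor of order $k^6$. Our uniqueness statement covers only the sector of Section 3.5.

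The last comment concerns the field theory. We have obtained the one-point function from the bulk, and have not derived it from a boundary Lagrangian. Reproducing the factor $k/\sqrt{k^2-16}$ from the antimembrane theory would be a sharp test of the duality without supersymmetry.

\begin{thebibliography}{99}
\bibitem{ABJM} O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218.
\bibitem{DNP} M. J. Duff, B. E. W. Nilsson and C. N. Pope, Phys. Lett. B 139 (1984) 154.
\bibitem{OV} H. Ooguri and C. Vafa, arXiv:1610.01533.
\bibitem{GMT} S. Giri, L. Martucci and A. Tomasiello, arXiv:2112.10795.
\bibitem{N13} M. Naghdi, \emph{New instantons in AdS$_4$/CFT$_3$ from D4-branes wrapping some of CP$^3$}, Phys. Rev. D 88 (2013) 026013.
\bibitem{dHPP} S. de Haro, I. Papadimitriou and A. C. Petkou, hep-th/0611315.
\bibitem{IN} A. Imaanpur and M. Naghdi, \emph{Dual instantons in anti-membranes theory}, Phys. Rev. D 83 (2011) 085025.
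\bibitem{N17} M. Naghdi, arXiv:1708.02530.
\bibitem{N20} M. Naghdi, arXiv:2002.06547.
\bibitem{W82} E. Witten, Nucl. Phys. B 195 (1982) 481.
\bibitem{HOP} G. T. Horowitz, J. Orgera and J. Polchinski, arXiv:0709.4262.
\bibitem{Narayan} K. Narayan, arXiv:0912.3374.
\bibitem{Murugan} A. Murugan, arXiv:1610.03166, Chapter 5.
\bibitem{BCDP} P. Bomans, D. Cassani, G. Dibitetto and N. Petri, arXiv:2110.08276.
\bibitem{OS} H. Ooguri and L. Spodyneiko, arXiv:1703.03105.
\bibitem{CLP} M. Cveti\v c, H. L\"u and C. N. Pope, hep-th/0011023.
\bibitem{CGLP} M. Cveti\v c, G. W. Gibbons, H. L\"u and C. N. Pope, hep-th/0012011.
\bibitem{GKVW} J. P. Gauntlett, S. Kim, O. Varela and D. Waldram, arXiv:0901.0676.
\bibitem{GSW} J. P. Gauntlett, J. Sonner and T. Wiseman, arXiv:0912.0512.
\bibitem{KW} I. R. Klebanov and E. Witten, hep-th/9905104.
\bibitem{W96} E. Witten, hep-th/9609122.
\bibitem{CM} R. Clarkson and R. B. Mann, hep-th/0508200.
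\bibitem{BH} D. Brill and G. T. Horowitz, Phys. Lett. B 262 (1991) 437.
\bibitem{BR} M. Berkooz and S.-J. Rey, hep-th/9807200.
\end{thebibliography}
\end{document}
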